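# Nonlocal advantage of coherence without Bell nonlocality for a pair of static Unruh-DeWitt detectors

Claude

*Autonomous unpublished manuscript*

## Abstract

We follow the Bell nonlocality, coherence, nonlocal advantage of quantum coherence (NAQC) and entropic uncertainty of two static Unruh-DeWitt detectors through their whole weak-coupling decay. Our main finding is that NAQC can outlive Bell nonlocality. When only one detector radiates, the CHSH violation lasts at most one half-life. In contrast, the $l_1$-norm NAQC persists at all times if and only if the initial excitation probability is positive and at most $(25-\sqrt{561})/32$. With weak local noise, we obtain states that have both the $l_1$-norm and the relative-entropy NAQC and yet admit a local hidden-variable model for all generalized measurements. This disproves the conjecture of Hu, Wang and Fan that NAQC implies Bell nonlocality. For identical detectors at any separation, we determine the longest possible lifetimes of the CHSH violation and of the memory advantage in the uncertainty relation. We also show that every entangled pure two-qubit state has both kinds of NAQC.

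## I. Introduction

Quantum information theory distinguishes several kinds of nonclassicality. Bell nonlocality is the absence of a local hidden-variable model, and it is usually tested with the Clauser-Horne-Shimony-Holt (CHSH) inequality [1, 2]. Coherence quantifies superposition, most often through the $l_1$ norm or the relative entropy of coherence (REC) [3]. Entropic uncertainty relations measure how much a quantum memory helps in predicting incompatible measurements [4].

The nonlocal advantage of quantum coherence (NAQC) was introduced by Mondal, Pramanik and Pati [5]. It occurs when Alice's measurements give Bob more average coherence in three mutually unbiased bases than a single qubit can have. NAQC is regarded as a strong and fragile correlation [6, 7]. Hu, Wang and Fan [8] showed that it implies a CHSH violation when the correlation matrix is diagonal, and they conjectured from numerical evidence that this holds for all two-qubit states. A recent collider study lists the general statement as unproved [9].

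Unruh-DeWitt detectors [10] bring these notions into relativistic field theory. Barman *et al.* [11] showed that two static detectors lose entanglement in the vacuum of a massive scalar field. Zhang *et al.* [12] evaluated all four of the above quantities for this model. They concluded that a larger energy ratio or separation degrades quantumness, that some of the entangled states have no NAQC, that the $l_1$-norm NAQC is the more robust kind, and that uncertainty is anticorrelated with nonlocality. Their state is of second order in the coupling, so it describes only the onset of the decay, and their NAQC refers to fixed Pauli axes.

In this work we remove both restrictions. The dynamics we use is standard [13, 14], and CHSH violation under spontaneous emission has been studied before [15, 16]. Our contribution is a set of exact thresholds, obtained by optimizing over initial states or measurement axes, together with a local model for the decaying detectors. These results show that the conjectured hierarchy is false for both coherence measures.

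Section II describes the model. Section III states the results for each resource, and Sec. IV concludes. The proofs are in the appendices.

## II. Model

We set $\hbar=c=1$. Two detectors $j=A,B$, with gaps $\Delta E_j$ and monopole couplings $\nu_j$, rest at a distance $d>0$ in $(3+1)$-dimensional Minkowski space-time. A real scalar field of mass $m$ starts in its vacuum, and the detectors start in

$$|\phi\rangle=\sin\theta\,|00\rangle+\cos\theta\,|11\rangle ,\qquad 0<\theta<\pi/2 .\tag{1}$$

Here $|0\rangle$ is the ground state, and $x=\cos^2\theta$ denotes the initial excitation probability.

In the weak-coupling limit the reduced state obeys [13, 14]

$$\dot\rho=-i[H_{\rm eff},\rho]+\sum_{j,l}\Gamma_{jl}\Big(\sigma_l^-\rho\,\sigma_j^+-\tfrac12\{\sigma_j^+\sigma_l^-,\rho\}\Big).\tag{2}$$

For a detector with energy ratio $\Delta F=(\Delta E^2-m^2)/m^2>0$, the decay rate is $\Gamma=\nu^2k/2\pi$, where $k=m\sqrt{\Delta F}$. A detector with $\Delta F<0$ does not decay. For identical detectors, $\Gamma_{AB}=s\Gamma$ with $s=\sin(kd)/kd$, and $H_{\rm eff}$ contains an exchange term proportional to $\sigma_A^+\sigma_B^-+{\rm h.c.}$ besides the renormalized gaps.

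We write $\tau=\Gamma t$ and $\eta=e^{-\tau}$, and remove the free phases by local rotations. Both marginals have Bloch vectors along the Bloch vector $\mathbf n=(0,0,1)$ of $|0\rangle$; we denote them by $a\mathbf n$ and $b\mathbf n$. The correlation matrix is $T_{ij}={\rm Tr}(\rho\,\sigma_i\otimes\sigma_j)$. We consider two configurations.

**Configuration I: identical detectors.** This is the setting of Ref. [12]. The population of $|11\rangle$ is $xw$, with $w=e^{-2\tau}$. The populations $xq_\pm$ of $(|01\rangle\pm|10\rangle)/\sqrt2$ satisfy $dq_\pm/d\tau=(1\pm s)(w-q_\pm)$, independently of the exchange term. Writing $q_\pm=v\pm z$, we have in the basis $|00\rangle,|01\rangle,|10\rangle,|11\rangle$

$$\rho=\begin{pmatrix}1-x(w+2v)&0&0&\mu/2\\0&xv&xz&0\\0&xz&xv&0\\ \mu/2&0&0&xw\end{pmatrix},\qquad \mu=2\sqrt{x(1-x)w},\tag{3}$$

where

$$\tilde v:=\frac vw=\int_0^\tau e^{y}(\cosh sy-s\sinh sy)\,dy,\qquad \tilde z:=\frac zw=\int_0^\tau e^{y}(s\cosh sy-\sinh sy)\,dy .\tag{4}$$

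Hence

$$a=b=1-2x(w+v),\qquad T={\rm diag}(\mu+2xz,\,-\mu+2xz,\,T_3),\qquad T_3=1-4xv.\tag{5}$$

To first order in $\tau$, Eq. (3) is the state of Refs. [11, 12], with $\tau$ in place of their emission probability $\nu^2P''$.

**Configuration II: only Bob radiates.** This happens if $\Delta E_A<m<\Delta E_B$, or if Alice's detector is shielded, as considered in Ref. [11]. We also allow depolarizing noise of visibility $0<p\le1$ on Alice's detector, $\mathcal D_p(X)=pX+(1-p)({\rm Tr}X)\,\mathbb I/2$. Then $T={\rm diag}(\mu,-\mu,T_3)$ and

$$a=p(1-2x),\quad b=1-2x\eta,\quad \mu=2p\sqrt{x(1-x)\eta},\quad T_3=p[1-2x(1-\eta)].\tag{6}$$

All results below are exact statements about the states (5) and (6).

## III. Quantum correlations and entropic uncertainty

We treat Bell nonlocality first, then coherence and its nonlocal advantage, and finally the uncertainty relation. Throughout, $h$ is the binary entropy in bits and $g(r)=h\big(\frac{1+r}{2}\big)$.

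### A. Bell nonlocality

The largest CHSH value of a two-qubit state is [2]

$$B_{\max}=2\sqrt{m_1+m_2},\tag{7}$$

where $m_1,m_2$ are the two largest eigenvalues of $T^{\mathsf T}T$. The condition $B_{\max}\le2$ does not exclude the violation of other Bell inequalities. We call a state *Bell local* if it has a local hidden-variable model for all local positive-operator-valued measures (POVMs) on a single copy. A local hidden-state model in either direction provides such a model [17].

**Theorem 1.**

(a) *In configuration I, some initial state (1) gives $B_{\max}>2$ at time $\tau$ if and only if $\tau<\tau_B$, where $\tau_B$ is the unique root of*

$$z^2=(2v-w)(1-2v).\tag{8}$$

*The time $\tau_B$ increases strictly with $|s|$, from $\ln(3/2)$ at $s=0$ to $0.58\ldots$ as $d\to0$.*

(b) *In configuration II, $B_{\max}\le2$ for all $\tau\ge\ln2$. The state is Bell local whenever*

$$288\,x\,\eta\le(1-p)^5 .\tag{9}$$

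The proof is in Appendix A. The case $s=0$ of part (a) is independent relaxation, which was studied in Ref. [16].

At $\tau=0$, configuration II is the family for which Bowles *et al.* [18] constructed hidden-state models for projective measurements. The model behind Eq. (9) is a different one and covers all POVMs. It shows that arbitrarily weak noise ends every Bell violation after a finite time.

### B. $l_1$-norm coherence

The $l_1$-norm coherence is the sum of the moduli of the off-diagonal elements [3]. For the state (3), it equals

$$C_{l_1}=\mu+2x|z| .\tag{10}$$

Appendix A1 shows that, for $0<\tau\le1$, $|z|$ increases and $v$ decreases strictly with $|s|$, and that $v\le1/4$. By Eqs. (10) and (A3), both $C_{l_1}$ and $B_{\max}$ then increase strictly with $|s|$, for every $\theta$.

This makes the distance dependence reported in Ref. [12] precise. Both quantities reach their minimum already at the finite separations $d=n\pi/k$, $n=1,2,\dots$. They revive between these points and tend to the same minimum as $d\to\infty$.

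### C. Nonlocal advantage of quantum coherence

A qubit with Bloch vector $\mathbf r$ has, in the eigenbasis of $\mathbf e\cdot\boldsymbol\sigma$, the coherences

$$C^{\mathbf e}_{l_1}(\mathbf r)=|\mathbf e\times\mathbf r|,\qquad C^{\mathbf e}_{\rm REC}(\mathbf r)=g(\mathbf e\cdot\mathbf r)-g(|\mathbf r|).$$

In the NAQC game, Alice measures along one of three orthonormal axes $\mathbf m_i$. With probability $P_{i\pm}$, Bob is left with the Bloch vector $\mathbf r_{i\pm}$. Using his own orthonormal axes $\mathbf e_j$, he evaluates [5]

$$\mathcal N^{\alpha}=\frac12\sum_{i\ne j}\sum_\pm P_{i\pm}\,C_\alpha^{\mathbf e_j}(\mathbf r_{i\pm}),\qquad\alpha=l_1,\ {\rm REC}.\tag{11}$$

Following Ref. [8], we say that a state has $l_1$-NAQC if $\mathcal N^{l_1}>\sqrt6$ for some choice of axes. It has REC-NAQC if $\mathcal N^{\rm REC}>C^m:=3g(1/\sqrt3)\approx2.232$ for some choice of axes.

Reversing an axis does not change $\mathcal N^\alpha$, so the choice of axes can be absorbed into local unitaries. Each example below therefore also yields a state that has NAQC for the fixed Pauli axes and has the same Bell properties.

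Our starting point is that a product state already saturates both bounds if Bob's state is pure and his axes make equal angles with his Bloch vector. For such axes, a small correlation can be enough to exceed the bounds.

**Lemma 1.** *Suppose that $T={\rm diag}(\mu,-\mu,T_3)$ and that Bob's Bloch vector is $b\mathbf n$, with $|b|<1$. The state has $l_1$-NAQC if*

$$\frac{9\mu^2}{1-b^2}+(\mu+2T_3)^2>12 .\tag{12}$$

All results of this subsection are proved in Appendix B. We begin with identical detectors.

**Theorem 2.**

(a) *Every entangled pure two-qubit state has both $l_1$-NAQC and REC-NAQC.*

(b) *In configuration I, $l_1$-NAQC is present for all $d$, all $\pi/4\le\theta<\pi/2$ and all $\tau\le\ln(9/8)$.*

(c) *In configuration I, for each $d$ and each $\tau>0$, REC-NAQC is absent when $\theta$ is close enough to $\pi/2$.*

With the Pauli axes, the state (1) has $\mathcal N^{l_1}=2+\sin2\theta$, which exceeds $\sqrt6$ only for $\sin2\theta>\sqrt6-2$. Part (a) shows that this threshold is caused by the choice of axes. By part (b), the same is true of the missing $l_1$-NAQC near $\theta=\pi/2$ at early times. For comparison, the formulas of Ref. [12] at $\Delta F=1$ correspond to $\tau=1/4\pi<\ln(9/8)$. Parts (b) and (c) give a form of the greater robustness of the $l_1$ norm that does not depend on the axes.

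In configuration II, both $\mu^2$ and $1-b^2$ are of order $\eta$. Bob's decay therefore cancels to leading order in the first term of Eq. (12). This leads to our main result.

**Theorem 3.** *Consider configuration II.*

(a) *The state has $l_1$-NAQC at every time $\tau\ge0$ if and only if*

$$\Lambda:=p^2\,(13-25x+16x^2)\ge12 .\tag{13}$$

*For $p=1$ this reads $\cos^2\theta\le(25-\sqrt{561})/32\approx0.041$. If $\Lambda<12$, then $l_1$-NAQC is absent at all sufficiently late times.*

(b) *REC-NAQC is absent for $\tau\ge1+0.77/x$. It is present if $\varepsilon:=1-p+x\le1/3$ and*

$$\varepsilon\Big[\tau+\ln\frac{e}{6x\varepsilon}\Big]\le0.015 .\tag{14}$$

Thus, for $p=1$ and small $x$, the three resources have lifetimes of different orders. The CHSH violation ends by $\tau=\ln2$, REC-NAQC lasts for a time of order $1/x$, and $l_1$-NAQC never ends.

**Corollary.** *Neither kind of NAQC implies Bell nonlocality. At every fixed $\tau\ge0$, configuration II contains Bell-local states that have both kinds.*

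*Proof.* Take $p=1-(288x)^{1/5}$, so that Eq. (9) holds. As $x\to0$, we have $\Lambda\to13$, and the left side of Eq. (14) tends to zero. ∎

Two explicit examples are the following.

(1) For $p=1$, $x=1/19$ and $\tau=\ln2$, the state is

$$\rho_*=\frac{(6|00\rangle+|11\rangle)(6\langle00|+\langle11|)+|10\rangle\langle10|}{38}.\tag{15}$$

It has $B_{\max}=2\sqrt{360/361}<2$. With the axes of Appendix B1,

$$\mathcal N^{l_1}=\frac3{38}\sum_\pm\sqrt{332\pm168\sqrt3}\approx2.476>\sqrt6,\qquad \mathcal N^{\rm REC}\approx2.245>C^m .\tag{16}$$

This single state refutes the conjecture of Ref. [8] for both measures. Its correlation matrix is not diagonal in the axes of the game, so it lies outside the case treated there.

(2) For $p=0.99$ and $x=0.02$, we have $\Lambda>12.25$, and Eq. (9) holds for $\tau\ge25$. From then on, the detectors violate no Bell inequality and still have $l_1$-NAQC.

In the Bell-local examples, the excess over the NAQC bound is positive but very small. The state $\rho_*$ is better suited to an experimental test.

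### D. Entropic uncertainty and its lower bound

If Alice measures $\sigma_x$ or $\sigma_z$ and Bob keeps his detector as a memory, then [4]

$$U:=S(X|B)+S(Z|B)\ge1+S(A|B).\tag{17}$$

The same bound holds for any two mutually unbiased bases. Separable states have $U\ge1$, so we call $U<1$ a *memory advantage*.

**Theorem 4.** *In configuration I, let $\tau_U$ be the unique root of*

$$\int_0^{\tau_U}e^{y}(\cosh sy-s\sinh sy)\,dy=1 .\tag{18}$$

*For $\tau<\tau_U$, one has $U<1$ when $\theta$ is close enough to $\pi/2$. For $\tau\ge\tau_U$, one has $S(A|B)\ge0$ for every $\theta$, so no pair of mutually unbiased bases gives a memory advantage. The time $\tau_U$ increases strictly with $|s|$, from $\ln2$ at $s=0$ to $1$ as $d\to0$.*

*In configuration II, $S(A|B)\ge0$ for all $\tau\ge\ln2$.*

The proof is in Appendix C. For identical detectors, the longest lifetimes $t_B=\tau_B/\Gamma$ and $t_U=\tau_U/\Gamma$ therefore satisfy, at every separation,

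$$\ln\tfrac32\le\Gamma t_B<0.59<\ln2\le\Gamma t_U<1,\qquad\Gamma=\frac{\nu^2m\sqrt{\Delta F}}{2\pi}.\tag{19}$$

Equation (19) quantifies the degradation caused by the energy ratio: both lifetimes scale as $\Delta F^{-1/2}$, and the separation changes them by a factor of less than $1.5$.

It also limits the anticorrelation between uncertainty and nonlocality. For $t_B\le t<t_U$, a memory advantage is available although no initial state (1) gives a CHSH violation. Conversely, in configuration II the NAQC can survive after both of these resources are gone.

## IV. Conclusion

We have analyzed the quantum resources of two static Unruh-DeWitt detectors at all times in the weak-coupling limit, with the following results.

(i) NAQC does not imply Bell nonlocality, for either coherence measure, even when all Bell inequalities and all POVMs are allowed.

(ii) With one radiating detector, $l_1$-NAQC is permanent exactly under condition (13), whereas REC-NAQC always ends at a finite time.

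(iii) Every entangled pure two-qubit state has both kinds of NAQC.

(iv) For identical detectors, Eqs. (8) and (18) give the longest lifetimes of the CHSH violation and of the memory advantage. The second is always the longer.

The lifetimes rely on the master equation (2). Results (i) and (iii) concern two-qubit states and do not depend on it. We do not claim that the constants in Eqs. (9) and (14), the constant $0.77$, or the time $\ln(9/8)$ are optimal.

## Appendix A: Analytical results for Bell nonlocality

### 1. Properties of $v$ and $z$

By Eq. (4), $\tilde v$ is even and $\tilde z$ is odd in $s$. For $0<s\le1$ and $0<y\le1$,

$$\partial_s(\cosh sy-s\sinh sy)=-(1-y)\sinh sy-sy\cosh sy<0,$$

$$\partial_s(s\cosh sy-\sinh sy)=(1-y)\cosh sy+sy\sinh sy>0 .$$

So for $0<\tau\le1$, $\tilde v$ decreases and $|\tilde z|$ increases strictly with $|s|$. Comparison with $s=1$ and $s=0$ gives

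$$\tau\le\tilde v\le e^\tau-1,\qquad v\le\eta(1-\eta)\qquad(\tau\le1).\tag{A1}$$

Let a prime denote $d/d\tau$. We have $\tilde v'\pm\tilde z'=(1\pm s)e^{(1\mp s)\tau}>0$ and $\tilde v'\le e^\tau\cosh\tau$. For $\tau\ge1$,

$$v'=-2v+\tfrac12\sum_\pm(1\pm s)e^{-(1\pm s)\tau}\le-2v+1/e,$$

so $v$ cannot cross $1/4$ from below. Together with Eq. (A1), this gives, for all $\tau>0$,

$$|\tilde z'|<\tilde v'\le e^{2\tau},\qquad|z|<v\le\tfrac14 .\tag{A2}$$

### 2. CHSH lifetimes

In configuration I, Eq. (7) gives $B_{\max}^2/4=\max\{M_1,M_2\}$, where

$$M_1=(\mu+2x|z|)^2+(1-4xv)^2,\qquad M_2=8x[(1-x)w+xz^2].\tag{A3}$$

Let $\tau>0$. Then $M_1-1=4x\,\mathbf u^{\mathsf T}Q\mathbf u$, with $\mathbf u=(\sin\theta,\cos\theta)^{\mathsf T}$ and

$$Q=\begin{pmatrix}w-2v&\sqrt w\,|z|\\ \sqrt w\,|z|&z^2-2v(1-2v)\end{pmatrix},\qquad\det Q=-2v\,[z^2-(2v-w)(1-2v)].$$

By Eq. (A2), $Q_{22}<0$. Thus $Q$ has a positive direction exactly when $\det Q<0$. Since $Q_{12}\ge0$, this direction can be chosen with $0<\theta<\pi/2$. Hence $M_1>1$ for some $\theta$ if and only if

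$$G:=\tilde z^2-(2\tilde v-1)(e^{2\tau}-2\tilde v)>0 .$$

Next we show that $G\le0$ also implies $M_2\le1$. If $w\le1/4$, then $M_2\le2w+8z^2\le1$. If $w\ge1/4$, we use the fact that $(2v-w)(1-2v)$ increases with $v$ on $[0,1/4]$. It gives $z^2\le(1-2w)/4\le w(1-2w)$, and so $M_2\le8xw-16x^2w^2\le1$.

It remains to locate the zeros of $G$. The function $\tilde v$ increases strictly from $0$ and reaches $1$ by $\tau=1$. For $\tilde v<1/2$, we have $G>0$. For $\tilde v\ge1$, we have $(2v-w)(1-2v)\ge v/2>z^2$, so $G<0$. In between, Eq. (A2) gives

$$G'=2\tilde z\tilde z'-2\tilde v'(e^{2\tau}-2\tilde v)-2(2\tilde v-1)(e^{2\tau}-\tilde v')\le-2\tilde v\tilde v'<0 .$$

Therefore $G$ has exactly one zero, $\tau_B<1$.

Because $\partial G/\partial\tilde v=-2(e^{2\tau}+1-4\tilde v)<0$, the function $G$ increases strictly with $|s|$ for $0<\tau\le1$, and so does $\tau_B$. At $s=0$, the zero is at $e^\tau=3/2$. At $s=1$, it solves $\tau^2=(2\tau-1)(e^{2\tau}-2\tau)$ and lies between $0.58$ and $0.59$. This proves Theorem 1(a).

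In configuration II, $T$ is proportional to $p$, so it suffices to take $p=1$. For $\eta\le1/2$ we have $2\mu^2\le2\eta\le1$ and

$$\mu^2+T_3^2-1=4x\,[(1-x)(2\eta-1)-x\eta(1-\eta)]\le0 .$$

Hence $B_{\max}\le2$.

### 3. A local model for all POVMs

We prove a more general statement. *Let $\sigma$ be any two-qubit state in which Bob's Bloch vector has length $|b|$, and let $p<1$. If*

$$72\,(1-b^2)\le(1-p)^5,\tag{A4}$$

*then $(\mathcal D_p\otimes{\rm id})(\sigma)$ has a local hidden-state model for all POVMs of Bob.* In configuration II, $1-b^2\le4x\eta$, so Eq. (9) implies Eq. (A4).

Fix a POVM of Bob. Let outcome $k$ have probability $q_k$ and leave Alice with Bloch vector $\mathbf y_k$. Then $|\mathbf y_k|\le p$, and $\bar{\mathbf y}=\sum_kq_k\mathbf y_k$ does not depend on the POVM.

Purify $\sigma$ with a system $E$. The conditional states of $AE$ lie in a fixed two-dimensional subspace. Their Bloch vectors in that subspace have a mean of length $|b|$, and hence a variance of at most $1-b^2$. Tracing out $E$ and applying $\mathcal D_p$ does not increase trace distances. Therefore

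$$\sum_kq_k|\mathbf y_k-\bar{\mathbf y}|^2\le1-b^2 .\tag{A5}$$

Let $d\boldsymbol\lambda$ be the normalized measure on the unit sphere, and consider the Poisson kernel

$$K(\boldsymbol\lambda|\mathbf y)=\frac{1-|\mathbf y|^2}{D^3},\qquad D=|\boldsymbol\lambda-\mathbf y| .$$

It reproduces harmonic functions, so $\int K\,d\boldsymbol\lambda=1$ and $\int\boldsymbol\lambda K\,d\boldsymbol\lambda=\mathbf y$. For $|\mathbf y|\le p$ we have $K\ge(1-p)/4$, $D\ge1-p$ and $1-|\mathbf y|^2\le2D$. Along any unit direction in $\mathbf y$, $|\partial D^{-3}|\le3D^{-4}$ and $\partial^2D^{-3}\le12D^{-5}$. Consequently,

$$\partial^2K\le12D^{-4}+24D^{-4}\le36\,(1-p)^{-4}.$$

Taylor's theorem with Eqs. (A4) and (A5) now gives

$$R(\boldsymbol\lambda):=\sum_kq_kK(\boldsymbol\lambda|\mathbf y_k)-K(\boldsymbol\lambda|\bar{\mathbf y})\le\frac{18(1-b^2)}{(1-p)^4}\le\frac{1-p}4 .$$

The model is as follows. Draw $\boldsymbol\lambda$ with density $K(\boldsymbol\lambda|\bar{\mathbf y})$, which is independent of the POVM. Give Alice the pure state with Bloch vector $\boldsymbol\lambda$, and let Bob announce $k$ with probability

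$$\pi(k|\boldsymbol\lambda)=q_k\,\frac{K(\boldsymbol\lambda|\mathbf y_k)-R(\boldsymbol\lambda)}{K(\boldsymbol\lambda|\bar{\mathbf y})}.$$

These numbers are nonnegative and sum to one. Since $\int R\,d\boldsymbol\lambda=0$ and $\int\boldsymbol\lambda R\,d\boldsymbol\lambda=0$, outcome $k$ has probability $q_k$ and leaves Alice with mean Bloch vector $\mathbf y_k$. Applying the Born rule to her hidden state therefore reproduces the joint statistics for every POVM of hers. This completes the proof of Theorem 1(b). ∎

## Appendix B: Analytical results for the nonlocal advantage of quantum coherence

Bob's conditional states satisfy $P_{i\pm}=(1\pm a\,\mathbf n\cdot\mathbf m_i)/2$ and $2P_{i\pm}\mathbf r_{i\pm}=b\mathbf n\pm T^{\mathsf T}\mathbf m_i$. Hence

$$\mathcal N^{l_1}=\frac14\sum_{i\ne j}\sum_\pm\big|\mathbf e_j\times(b\mathbf n\pm T^{\mathsf T}\mathbf m_i)\big| ,\tag{B1}$$

which is convex in the state.

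### 1. Tilted axes and proof of Lemma 1

Choose orthonormal $\mathbf e_j$ with $\mathbf e_j\cdot\mathbf n=1/\sqrt3$, and set $\mathbf m_i={\rm diag}(1,-1,1)\,\mathbf e_i$. For $T={\rm diag}(\mu,-\mu,T_3)$,

$$T^{\mathsf T}\mathbf m_i=\mu\,\mathbf e_i+\sqrt3\,\delta\,\mathbf n,\qquad\delta=(T_3-\mu)/3 .\tag{B2}$$

The six pairs $(i,j)$ in Eq. (B1) contribute equally, so

$$\mathcal N^{l_1}=\tfrac32\big(|\mathbf p+\mathbf f|+|\mathbf p-\mathbf f|\big),\qquad\mathbf p=\tfrac b{\sqrt3}(1,1),\quad\mathbf f=(\mu+\delta,\delta).\tag{B3}$$

Put $W=|\mathbf p|^2+|\mathbf f|^2$. If $\mathcal N^{l_1}\le\sqrt6$, then squaring gives $\sqrt{W^2-4(\mathbf p\cdot\mathbf f)^2}\le\frac43-W$. Squaring again gives

$$(\mathbf p\times\mathbf f)^2\le\big(\tfrac23-|\mathbf p|^2\big)\big(\tfrac23-|\mathbf f|^2\big).$$

Here $(\mathbf p\times\mathbf f)^2=b^2\mu^2/3$, $|\mathbf p|^2=2b^2/3$ and $|\mathbf f|^2=\mu^2/2+(\mu+2T_3)^2/18$. The inequality becomes $9\mu^2\le(1-b^2)[12-(\mu+2T_3)^2]$, which contradicts Eq. (12). ∎

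### 2. Presence of $l_1$-NAQC

*Theorem 2(a), $l_1$ norm.* Every entangled pure state is locally equivalent to a state (1). There $\mu^2=1-b^2$ and $T_3=1$, so the left side of Eq. (12) exceeds $13$.

*Theorem 2(b).* The local unitary $e^{i\pi\sigma_z/4}\otimes e^{-i\pi\sigma_z/4}$ reverses the sign of $z$ in Eq. (3) and changes nothing else. By convexity, it suffices to prove NAQC for the state with $z$ set to zero, to which Lemma 1 applies.

We have $x\le1/2$ and $\eta\ge8/9$. Equation (A1) gives $w+v\le\eta$ and $v\le8/81$. Therefore

$$\frac{9\mu^2}{1-b^2}\ge\frac{9(1-x)\eta}{1-x\eta}\ge8-\frac{8x}{9-8x}\ge8-\frac{8x}5,$$

$$\mu+2T_3\ge\frac{16x}9+2-\frac{64x}{81}=2+\frac{80x}{81}.$$

The left side of Eq. (12) is thus at least $12+(\frac{320}{81}-\frac85)x>12$.

*Theorem 3(a), sufficiency.* The condition $\Lambda\ge12$ forces $x<1/2$. For every $\eta>0$, Eq. (6) then gives

$$\frac{9\mu^2}{1-b^2}+(\mu+2T_3)^2>9p^2(1-x)+4p^2(1-2x)^2=\Lambda\ge12 .$$

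### 3. Necessity in Theorem 3(a)

Let $\Lambda<12$. Suppose that $\mathcal N^{l_1}>\sqrt6$ along a sequence $\eta\to0$, with axes that may depend on $\eta$. Along this sequence $b\to1$, $\mu^2=O(\eta)$ and $T_3\to\zeta:=p(1-2x)$, where $|\zeta|<1$.

Put $c_i=\mathbf m_i\cdot\mathbf n$ and $\ell_j=|\mathbf e_j\times\mathbf n|$, so that $\sum_ic_i^2=1$ and $\sum_j\ell_j^2=2$. Write $T^{\mathsf T}\mathbf m_i=T_3c_i\mathbf n+\mathbf f_i$, where $\mathbf f_i\perp\mathbf n$ and $|\mathbf f_i|^2=\mu^2(1-c_i^2)$.

Once $b>|T_3|$, the triangle inequality in Eq. (B1) gives $\mathcal N^{l_1}\le b\sum_j\ell_j+3\mu$. Since $\sum_j\ell_j\le\sqrt6$, it follows that $\sum_j\ell_j\to\sqrt6$. Hence $\ell_j\to\sqrt{2/3}$ for each $j$.

The unit vectors $\mathbf v_j=\mathbf e_j\times\mathbf n/\ell_j$ then satisfy, for $j\ne l$,

$$|\mathbf v_j\cdot\mathbf v_l|=\frac{|\mathbf e_j\cdot\mathbf n|\,|\mathbf e_l\cdot\mathbf n|}{\ell_j\ell_l}\to\frac12 .$$

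The largest eigenvalue of $\mathbf v_j\mathbf v_j^{\mathsf T}+\mathbf v_l\mathbf v_l^{\mathsf T}$ is $1+|\mathbf v_j\cdot\mathbf v_l|$, so

$$\sum_{j\ne i}(\mathbf v_j\cdot\mathbf f_i)^2\le\big[\tfrac32+o(1)\big]\mu^2(1-c_i^2).\tag{B4}$$

Each norm in Eq. (B1) is the length of a projection onto the plane orthogonal to $\mathbf e_j$. Its component along the projection of $\mathbf n$ is $X_\pm=(b\pm T_3c_i)\ell_j+O(\mu)>0$, with $X_++X_-=2b\ell_j$ exactly. Its component along $\mathbf v_j$ is $\pm Y$, with $Y=\mathbf v_j\cdot\mathbf f_i$. Using $\sqrt{X^2+Y^2}\le X+Y^2/2X$, we find

$$\sum_\pm\sqrt{X_\pm^2+Y^2}\le2b\ell_j+\sqrt{\tfrac32}\,\frac{[1+o(1)]\,Y^2}{1-\zeta^2c_i^2}.$$

The function $(1-y)/(1-\zeta^2y)$ is concave on $[0,1]$, so $\sum_i(1-c_i^2)/(1-\zeta^2c_i^2)\le6/(3-\zeta^2)$. Summing over $i\ne j$ and using Eq. (B4), we obtain

$$\frac{\mathcal N^{l_1}}{\sqrt6}\le b+\frac{9\mu^2}{8(3-\zeta^2)}+o(\eta)=1+\frac{x\eta\,(\Lambda-12)}{2(3-\zeta^2)}+o(\eta).$$

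The right side is eventually below $1$, which is a contradiction. ∎

### 4. Presence of REC-NAQC

Let $\bar S_i=\sum_\pm P_{i\pm}\,g(|\mathbf r_{i\pm}|)$ be Bob's mean conditional entropy, and let $\kappa={\rm artanh}(1/\sqrt3)/\sqrt3=0.3801\ldots$

Take configuration II with $x\le1/2$ and use the tilted axes. Then $P_{i\pm}=P_\pm$ and $\bar S_i=\bar S$ do not depend on $i$. The two components $\mathbf e_j\cdot\mathbf r_{i\pm}$ with $j\ne i$ have the common value

$$\xi_\pm=\frac{b/\sqrt3\pm\delta}{1\pm a/\sqrt3},$$

so $|\xi_\pm|\le1/\sqrt2$. Thus

$$\mathcal N^{\rm REC}=3\sum_\pm P_\pm\,g(\xi_\pm)-3\bar S .\tag{B5}$$

Put $\mu_0=\mu/p\in[0,1]$. Equation (6) gives $T_3-ab=p\mu_0^2$ and $1-b\le\mu_0^2\le2(1-b)$. The variable $\xi$ has mean $b/\sqrt3$ and variance

$$\frac{(T_3-ab-\mu)^2}{3(3-a^2)}\le\frac{\mu_0^2(1-\mu_0)^2}6 .$$

With $\xi_0=1/\sqrt3$, it follows that

$$\sum_\pm P_\pm(\xi_\pm-\xi_0)^2\le\frac{1-b}3\big[(1-\mu_0)^2+\mu_0^2\big]\le\frac{1-b}3 .$$

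Now $g'(r)\ln2=-{\rm artanh}\,r$, and $g''(r)\ln2\ge-2$ for $|r|\le1/\sqrt2$. Taylor's theorem at $\xi_0$ therefore yields

$$\frac{\ln2}3\big(\mathcal N^{\rm REC}-C^m\big)\ge\big(\kappa-\tfrac13\big)(1-b)-\bar S\ln2,\qquad\kappa-\tfrac13>0.046 .\tag{B6}$$

Every entangled pure state is locally equivalent to one with $p=\eta=1$ and $x\le1/2$. There $\bar S=0$, so Eq. (B6) completes the proof of Theorem 2(a).

In general, the part of Eq. (B2) transverse to $\mathbf n$ has squared length $2\mu^2/3$. This gives

$$\sum_\pm P_\pm|\mathbf r_{i\pm}|^2\ge b^2+\frac{2\mu^2}{3-a^2}\ge b^2+a\mu^2 ,$$

where the last step uses $(1-a)^2(2+a)\ge0$. A qubit state has determinant $(1-|\mathbf r|^2)/4$. The mean determinant of Bob's conditional states is therefore at most

$$x\eta\,[1-p^3(1-x)(1-2x)]\le3x\eta\varepsilon .$$

The smaller eigenvalue of a qubit state is at most twice its determinant. Also $h(y)\ln2\le y\ln(e/y)$, and the right side is concave and increasing on $[0,1]$. For $\varepsilon\le1/3$ we conclude that

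$$\bar S\ln2\le6x\eta\varepsilon\,\ln\frac e{6x\eta\varepsilon}.$$

Under Eq. (14), this is at most $0.09\,x\eta=0.045\,(1-b)$. The right side of Eq. (B6) is then positive, which proves the second claim of Theorem 3(b).

### 5. Absence of REC-NAQC

Both $g(r)$ and $g(\sqrt y)$ are concave. The latter follows from the series $g(r)=1-\sum_{n\ge1}r^{2n}/[2n(2n-1)\ln2]$. For arbitrary axes, Jensen's inequality and the tangent at $1/\sqrt3$ give

$$\mathcal N^{\rm REC}+\sum_i\bar S_i\le\sum_jg(b\,\mathbf n\cdot\mathbf e_j)\le3g\Big(\frac b{\sqrt3}\Big)\le C^m+\frac{3\kappa(1-b)}{\ln2}.\tag{B7}$$

*Theorem 3(b), first claim.* Alice's measurement commutes with Bob's decay. Let $u_\pm$ be the excited populations of Bob's conditional states before the decay; their mean is $x$. After the decay, the determinants are at least

$$\eta u_\pm(1-\eta u_\pm)-\eta u_\pm(1-u_\pm)=\eta(1-\eta)u_\pm^2 .$$

A qubit state whose determinant is at least $y$ has entropy at least $h(y)\ge y\log_2(1/y)$. Hence $\bar S_i\ln2\ge x^2\eta(1-\eta)\tau$. By Eq. (B7), REC-NAQC is absent when $x(1-\eta)\tau\ge2\kappa$. This holds for $\tau\ge1+0.77/x$, because $(1-\eta)\tau\ge\tau-1$.

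*Theorem 2(c).* Put $q=v-|z|>0$ and $|\psi\rangle=\sqrt{1-x}\,|00\rangle+\sqrt{xw}\,|11\rangle$. Since $w+2v\le1$, the state (3) satisfies $\rho\ge|\psi\rangle\langle\psi|+xq\,|01\rangle\langle01|$.

Each basis of Alice contains a vector $|\chi\rangle$ with $|\langle\chi|0\rangle|^2\ge1/2$. This outcome has probability at least $(1-x)/2$, and it leaves Bob in a state of determinant at least $qx(1-x)/4$. So, for all axes,

$$\bar S_i\ge\tfrac12(1-x)\,h\big(qx(1-x)/4\big).$$

As $x\to0$, this is of order $x\log(1/x)$, whereas $1-b\le2x$. Equation (B7) gives the claim. ∎

### 6. The state $\rho_*$

Here $a=17/19$, $b=T_3=18/19$, $\mu=6/19$ and $\delta=4/19$. Equations (7) and (B3) give the stated values of $B_{\max}$ and $\mathcal N^{l_1}$. In Eq. (B5),

$$\xi_\pm=\frac{6\sqrt3\pm4}{19\pm17/\sqrt3},\qquad|\mathbf r_\pm|^2=\frac{(6\sqrt3\pm10)^2+2(6\sqrt3\pm4)^2}{(19\pm17/\sqrt3)^2}.$$

To four decimals, these closed forms give:

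| Outcome | $P_\pm$ | $g(\xi_\pm)$ | $g(\lvert\mathbf r_\pm\rvert)$ |
|---|---|---|---|
| $+$ | 0.7583 | 0.8117 | 0.0008 |
| $-$ | 0.2417 | 0.6149 | 0.0632 |

Hence $\mathcal N^{\rm REC}\approx2.245$.

## Appendix C: Analytical results for the entropic uncertainty

Equation (18) says that $v=w$. The uniqueness, monotonicity and limits of $\tau_U$ follow from Appendix A1.

Let $\tau\ge\tau_U$, so that $w\le v\le1/4$. The state (3) is block diagonal with weights $2xv$ and $1-2xv$. Therefore

$$S(\rho)\ge h(2xv)\ge h\big(x(w+v)\big)=S(\rho_B).$$

Now fix $\tau<\tau_U$, let $x\to0$, and put $L=x\log_2(1/x)$. Alice's $\sigma_z$ measurement leaves the diagonal part of $\rho$. Hence

$$S(\rho_{ZB})=(w+2v)L+O(x),\qquad S(\rho_B)=(w+v)L+O(x).$$

Her $\sigma_x$ measurement has equiprobable outcomes and leaves Bob with $\mathbf r=(\pm(\mu+2xz),0,b)$. Since $1-|\mathbf r|^2=4xv+O(x^{3/2})$, we have $S(\rho_{XB})=1+vL+O(x)$. Altogether,

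$$U=S(\rho_{XB})+S(\rho_{ZB})-2S(\rho_B)=1-(w-v)L+O(x).$$

Because $w>v$, this is below $1$ for small $x$.

In configuration II with $p=1$ and $\eta\le1/2$, we have $x\eta\le x(1-\eta)\le1-x\eta$. Thus $S(\rho)=h\big(x(1-\eta)\big)\ge h(x\eta)=S(\rho_B)$. The unital channel $\mathcal D_p\otimes{\rm id}$ does not decrease $S(\rho)$ and does not change $\rho_B$, so the inequality holds for every $p$. This proves Theorem 4. ∎

## References

[1] J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt, Phys. Rev. Lett. **23**, 880 (1969).

[2] R. Horodecki, P. Horodecki, and M. Horodecki, Phys. Lett. A **200**, 340 (1995).

[3] T. Baumgratz, M. Cramer, and M. B. Plenio, Phys. Rev. Lett. **113**, 140401 (2014).

[4] M. Berta, M. Christandl, R. Colbeck, J. M. Renes, and R. Renner, Nat. Phys. **6**, 659 (2010).

[5] D. Mondal, T. Pramanik, and A. K. Pati, Phys. Rev. A **95**, 010301(R) (2017).

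[6] M.-M. Du, D. Wang, and L. Ye, *Effect of local noise for achieving nonlocal advantage of quantum coherence*, Quantum Inf. Process. (2017), doi:10.1007/s11128-017-1663-2.

[7] Z.-Y. Ding, H. Yang, H. Yuan, D. Wang, J. Yang, and L. Ye, *Experimental investigation of nonlocal advantage of quantum coherence*, arXiv:1905.06814.

[8] M.-L. Hu, X.-M. Wang, and H. Fan, *Hierarchy of the nonlocal advantage of quantum coherence and Bell nonlocality*, Phys. Rev. A **98**, 032317 (2018), arXiv:1802.03540.

[9] Y. Afik, J. R. Muñoz de Nova, S. Sharma, and S. Sundar Raman, *Nonlocal advantage of quantum coherence in tau-lepton pairs from electron–positron collisions*, arXiv:2609.25214.

[10] W. G. Unruh, Phys. Rev. D **14**, 870 (1976).

[11] D. Barman, A. Choudhury, B. Kad, and B. R. Majhi, Phys. Rev. D **107**, 045001 (2023), arXiv:2211.00383.

[12] Y.-K. Zhang, T. Aziz, L.-J. Li, X.-K. Song, L. Ye, and D. Wang, *Quantumness and entropic uncertainty for a pair of static Unruh-DeWitt detectors*, arXiv:2503.04230.

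[13] Z. Ficek and R. Tanaś, Phys. Rep. **372**, 369 (2002).

[14] Y. Zhou, J. Hu, and H. Yu, *Entanglement dynamics for two-level quantum systems coupled with massive scalar fields*, arXiv:2105.10646.

[15] L. Jakóbczyk and A. Jamróz, *Entanglement and nonlocality versus spontaneous emission in two-atom system*, arXiv:quant-ph/0308126.

[16] A. G. Kofman and A. N. Korotkov, Phys. Rev. A **77**, 052329 (2008).

[17] H. M. Wiseman, S. J. Jones, and A. C. Doherty, Phys. Rev. Lett. **98**, 140402 (2007).

[18] J. Bowles, F. Hirsch, M. T. Quintino, and N. Brunner, Phys. Rev. A **93**, 022121 (2016), arXiv:1510.06721.
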